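\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\DeclareMathOperator{\irr}{irr}

\begin{document}

\title{Degree of irrationality of theta divisors and symmetric squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the symmetric square of every smooth complex curve of genus
\(3\) has degree of irrationality \(4\). For a plane quartic this surface is
the theta divisor of the Jacobian. Its Gauss map, of degree \(6\), is
therefore not of minimal degree, which answers a question of Chen and Martin.
More generally, the Gauss map of a smooth theta divisor of dimension at least
\(2\) is never of minimal degree. We also compute the degree of irrationality
of the symmetric squares of trigonal curves of genus at least \(8\) and of
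bielliptic curves of genus at least \(7\).
\end{abstract}

\maketitle

\section{Introduction}

The \emph{degree of irrationality} \(\irr(X)\) of an \(n\)-dimensional variety
\(X\) is the least degree of a dominant rational map
\(X\dashrightarrow\mathbb P^n\). Many varieties come with a natural map of
this kind, and the first problem is to decide whether that map is optimal. For
a smooth theta divisor \(\Theta\) in a principally polarized abelian variety
of dimension \(g\), the natural candidate is the Gauss map
\[
\gamma\colon\Theta\longrightarrow\mathbb P^{g-1},
\qquad z\longmapsto T_z\Theta,
\]
which is finite of degree \(g!\). It is optimal when \(g=2\).

When \(g=3\), the surface \(\Theta\) is the symmetric square \(C^{(2)}\) of a
smooth plane quartic, and \(\gamma\) sends two points to the line joining
them. Chen and Martin asked whether this map of degree \(6\) has minimal
degree for a general \(C\) \cite[Section~1]{CM}. We show that it does not, and
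we find the minimum.

\begin{Thm}\label{genus3}
For every smooth projective curve \(C\) of genus \(3\),
\[
\irr(C^{(2)})=4.
\]
\end{Thm}

The Gauss map also fails to be optimal in every higher dimension.

\begin{Thm}\label{theta}
Let \((A,\Theta)\) be a principally polarized abelian variety of dimension
\(g\ge3\) with \(\Theta\) smooth. Then \(\irr(\Theta)<g!\). If \((A,\Theta)\)
is general, then
\[
\irr(\Theta)\le g!-2^{g-2}.
\]
\end{Thm}

The second bound is an equality for \(g=3\). We do not determine
\(\irr(\Theta)\) for \(g\ge4\). The argument for the lower bound in
Theorem~\ref{genus3} applies in every genus and gives the following.

\begin{Thm}\label{lower}
Let \(C\) be a smooth projective curve of genus \(g\ge3\).
\begin{enumerate}
\item If \(C\) is general, then \(\irr(C^{(2)})\ge g+1\).
\item If \(C\) is trigonal and \(g\ge8\), then \(\irr(C^{(2)})=9\).
\item If \(C\) is bielliptic and \(g\ge7\), then \(\irr(C^{(2)})=8\).
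\end{enumerate}
\end{Thm}

Bastianelli proved that \(\irr(C^{(2)})\ge g-1\) for a very general curve, and
his upper bounds give \(6\) for a plane quartic \cite{B}. Izadi, Martin, and
Zhang proved (2) for \(g\ge10\) and (3) for \(g\ge9\) \cite{IMZ}. In genus
\(2\), Huang, Jiang, and Yang showed that \(\irr(C^{(2)})=3\) \cite{HJY}. The
inequality \(\irr(C^{(2)})\ge4\) in genus \(3\) is announced in \cite{CM} as
forthcoming work of Martin. We include a proof of it, but the new part of
Theorem~\ref{genus3} is the upper bound for plane quartics.

Here is the idea of the construction. Take a bitangent of the quartic as the
line at infinity, and write the line through two points of \(C\) as
\(y=mx+c\). The Gauss map is then \((m,c)\). We keep the slope \(m\), and we
replace \(c\) by a normalized sum \(u\) of the \(x\)-coordinates of the two
points. These functions satisfy a resolvent equation
\[
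u^6+2a_2u^4+(a_2^2-4a_4)u^2-a_3^2=0,\qquad a_i\in\mathbb C(m)[c].
\]
Because the line at infinity is a bitangent, the equation has degree only
\(4\) in \(c\). In higher dimension the role of \(u\) is played by second
derivatives of the theta function. The lower bounds come from a symplectic
form on the sum of the cotangent spaces along a fiber.

In Section~2 we work out the map for one quartic. Section~3 contains the
proofs of the three theorems. It ends by showing that every surface of general
type with \(p_g=q=3\) has degree of irrationality \(4\). All varieties are
defined over \(\mathbb C\).

\section{Example}

Let \(C\) be the smooth plane quartic with affine equation
\[
y^3=x^4+1.
\]
The line at infinity meets \(C\) in a single point, with multiplicity \(4\).
For this curve the map and its fibers can be written down directly.

\begin{Prop}
The rational map
\[
C^{(2)}\dashrightarrow\mathbb A^2,\qquad
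\{(x_1,y_1),(x_2,y_2)\}\longmapsto
(m,s)=\Bigl(\frac{y_1-y_2}{x_1-x_2},\ x_1+x_2\Bigr)
\]
is dominant of degree \(4\).
\end{Prop}

\begin{proof}
A general point of \(C^{(2)}\) amounts to a line \(y=mx+c\) together with a
factor \(x^2-sx+t\) of
\[
G(x)=x^4-m^3x^3-3m^2cx^2-3mc^2x+1-c^3 .
\]
Division with remainder shows that \(x^2-sx+t\) divides \(G\) if and only if
\begin{align*}
(2s-m^3)\,t&=s^3-m^3s^2-3m^2cs-3mc^2,\\
0&=t^2-(s^2-m^3s-3m^2c)\,t+1-c^3 .
\end{align*}
Let \(S\) be the scheme defined by these equations over the open set
\(m(2s-m^3)\ne0\) of the \((m,s)\)-plane. The first equation expresses \(t\)
as a quadratic polynomial in \(c\). The second then becomes a quartic equation
in \(c\) with leading coefficient \(9m^2/(2s-m^3)^2\). Hence \(S\) is finite
and flat of degree \(4\) over that open set, and it has pure dimension \(2\).

The projection of \(S\) to the \((m,c)\)-plane has finite fibers, so every
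component of \(S\) dominates that plane. The projection is \'etale wherever
\(G\) has distinct roots. Thus \(S\) is generically reduced and birational to
\(C^{(2)}\).
\end{proof}

The degree can also be read off at infinity. Fix a general slope \(m\). As
\(c\to\infty\), the roots of \(G\) are
\[
x=\varepsilon c^{3/4}+\tfrac34m\varepsilon^2c^{1/2}+\cdots,
\qquad \varepsilon^4=1 .
\]
For four of the six pairs of roots, the sum \(s\) grows like \(c^{3/4}\). For
the other two pairs the leading terms cancel, and \(s\) grows like
\(c^{1/2}\). On the curve of pairs with slope \(m\), the function \(c\) has
\(6\) poles, while \(s\) has \(4\cdot\frac34+2\cdot\frac12=4\).

\section{Proof of the theorems}

We begin with the lower bounds. The next proposition uses Mumford's trace of
holomorphic forms \cite{M}, which Alzati and Pirola applied to degrees of
irrationality in \cite{AP}. For symmetric squares it improves by one the bound
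in \cite[Theorem~4.3]{B}, where only two-forms are used.

\begin{Prop}\label{isotropic}
Let \(X\) be a smooth projective surface, and let
\(f\colon X\dashrightarrow\mathbb P^2\) be dominant of degree \(d\). If
\(\{P_1,\dots,P_d\}\) is a general fiber, then the evaluation map
\[
H^0(X,\Omega^1_X)\longrightarrow\bigoplus_{j=1}^dT^*_{P_j}X
\]
has rank at most \(d-1\).
\end{Prop}

\begin{proof}
Let \(z=f(P_j)\) and \(U=T_z^*\mathbb P^2\). Since \(z\) is general, the
differential of \(f\) identifies each \(T^*_{P_j}X\) with \(U\). Give
\(U^{\oplus d}\) the symplectic form
\[
\bigl\langle(\alpha_j),(\beta_j)\bigr\rangle
=\sum_j\alpha_j\wedge\beta_j\in\textstyle\bigwedge^2U\cong\mathbb C .
\]
The diagonal copy of \(U\) is a nondegenerate subspace. Its orthogonal
complement
\[
U_0=\Bigl\{(\alpha_j)\Bigm|\sum_j\alpha_j=0\Bigr\}
\]
is therefore symplectic, of dimension \(2d-2\).

The trace under \(f\) of a holomorphic one-form or two-form on \(X\) is a
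holomorphic form on \(\mathbb P^2\), so it is zero. For one-forms this says
that the image of the evaluation map lies in \(U_0\). For wedge products of
two one-forms it says that the image is isotropic. Hence the image has
dimension at most \(d-1\).
\end{proof}

In the following proof, the integer \(a\) and the linear series are those of
\cite[Lemmas~6.8--6.10]{B}, and the case \(a=2\) is \cite[Lemma~1.9]{IMZ}.

\begin{Prop}\label{dichotomy}
Let \(C\) have genus \(g\ge2\), and let
\(f\colon C^{(2)}\dashrightarrow\mathbb P^2\) be dominant of degree
\(d\le g\). Then one of the following holds.
\begin{enumerate}
\item[(a)] There is an involution \(\sigma\) of \(C\) such that \(f\) factors
through the degree \(4\) map \(C^{(2)}\to(C/\sigma)^{(2)}\).
\item[(b)] The curve \(C\) carries a \(g^2_e\) with \(3e\le2d\).
\end{enumerate}
\end{Prop}

\begin{proof}
Let \(I\subset C\times\mathbb P^2\) be the closure of the image of
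\[
C\times C\dashrightarrow C\times\mathbb P^2,\qquad
(x,y)\longmapsto\bigl(x,f(x+y)\bigr).
\]
Let \(a\) be the degree of \(C\times C\dashrightarrow I\), and let \(e\) be
the degree of \(I\to\mathbb P^2\). Then \(ae=2d\). If
\(\{x_j+y_j\}_{j=1}^d\) is the fiber of \(f\) over a general point \(z\), then
\[
\sum_j(x_j+y_j)=aD_z,
\]
where \(D_z\) is a reduced divisor of degree \(e\). Every rational map from
\(\mathbb P^2\) to an abelian variety is constant, so the divisors \(D_z\) are
linearly equivalent. The divisor \(D_z\) determines \(z\) up to finitely many
choices. Therefore \(\dim|D_z|\ge2\), and (b) holds if \(a\ge3\).

Suppose that \(a=2\). The covering involution of
\(C\times C\dashrightarrow I\) preserves the first coordinate, so it has the
form \((x,y)\mapsto(x,\sigma_x(y))\). Since \(\operatorname{Aut}(C)\) is
finite, \(\sigma_x=\sigma\) is independent of \(x\). Thus
\(f(x+y)=f(x+\sigma y)\) for general \(x\) and \(y\), which gives (a).

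Finally, suppose that \(a=1\), so that \(D=D_z\) has degree \(2d\). A form
\(\omega\in H^0(C,K_C)\) induces a one-form on \(C^{(2)}\). For \(x\ne y\),
this one-form vanishes at \(x+y\) exactly when \(\omega\) vanishes at both
\(x\) and \(y\). Proposition~\ref{isotropic} now gives
\[
g-h^0(K_C-D)\le d-1 .
\]
Since \(d\le g\), the divisor \(D\) is special. By Riemann--Roch,
\[
h^0(D)=2d+1-\bigl(g-h^0(K_C-D)\bigr)\ge d+2 .
\]
This contradicts Clifford's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{genus3}]
Suppose that there is a dominant map \(C^{(2)}\dashrightarrow\mathbb P^2\) of
degree \(d\le3\). Case (a) of Proposition~\ref{dichotomy} requires
\(4\mid d\). Case (b) gives a \(g^2_e\) with \(e\le2\), which exists only on a
rational curve. Hence \(\irr(C^{(2)})\ge4\).

If \(C\) is hyperelliptic, the induced map
\(C^{(2)}\to(\mathbb P^1)^{(2)}=\mathbb P^2\) has degree \(4\). We may
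therefore assume that \(C\) is a smooth plane quartic. An odd theta
characteristic gives a line that cuts out a divisor \(2p+2p'\), where possibly
\(p=p'\). Take it as the line at infinity. Then \(C\) has an affine equation
\[
F(x,y)=Q(x,y)^2+(\text{terms of degree at most }3)=0,
\]
with \(Q\) a nonzero binary quadratic form.

Write \(y=mx+c\) for the line through a general pair of points of \(C\), and
put \(k=\mathbb C(m)\). A general line contains six pairs of points of \(C\),
so
\[
[\mathbb C(C^{(2)}):k(c)]=6 .
\]
The polynomial \(G=F(x,mx+c)/Q(1,m)^2\in k[x,c]\) is monic of degree \(4\) in
\(x\) and has total degree \(4\) in \((x,c)\). Its homogeneous part of degree
\(4\) is the square of a quadratic form that is monic in \(x\). A substitution
\(X=x+\alpha c+\beta\), with \(\alpha,\beta\in k\), removes the cubic term and
preserves these properties. We obtain
\[
G=X^4+a_2X^2+a_3X+a_4,\qquad a_i\in k[c],\quad\deg a_i\le i .
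\]
The part of degree \(4\) is a square with no term \(X^3c\). It is therefore
\((X^2+\lambda c^2)^2\) for some \(\lambda\in k\). Consequently
\begin{equation}\label{degrees}
\deg a_2\le2,\qquad\deg a_3\le2,\qquad\deg(a_2^2-4a_4)\le3 .
\end{equation}

Let \(u\in\mathbb C(C^{(2)})\) be the sum of the two roots of \(G\) that
belong to the chosen pair of points. We have \(u\ne0\). Otherwise, on a
general line any two of the four roots would add up to zero, and all four
roots would vanish. The pair corresponds to a factorization
\[
G=(X^2-uX+v)(X^2+uX+w),
\]
where
\[
v+w=a_2+u^2,\qquad u(v-w)=a_3,\qquad vw=a_4 .
\]
The first two equations show that \(v\in k(c,u)\). Hence
\(\mathbb C(C^{(2)})=k(c,u)\). Eliminating \(v\) and \(w\) gives the classical
resolvent of Descartes,
\begin{equation}\label{resolvent}
u^6+2a_2u^4+(a_2^2-4a_4)u^2-a_3^2=0 .
\end{equation}
As it has degree \(6\), this is the minimal equation of \(u\) over \(k(c)\).

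We claim that \(u\) is transcendental over \(k\). If it were algebraic, the
coefficients of \eqref{resolvent} would be algebraic over \(k\), and so
\(a_2,a_3,a_4\) would lie in \(k\). The discriminant of \(G\), which is
nonzero, would then be independent of \(c\). For a general value of \(m\), the
degree \(4\) map \(y-mx\colon C\to\mathbb P^1\) would be unramified over
\(\mathbb A^1\). This is impossible, and the claim follows.

Thus \((m,u)\colon C^{(2)}\dashrightarrow\mathbb A^2\) is dominant. By
\eqref{degrees}, the left side of \eqref{resolvent} is a nonzero polynomial of
degree at most \(4\) in \(c\) over \(k(u)\). Therefore
\[
\irr(C^{(2)})\le[k(c,u):k(u)]\le4 .\qedhere
\]
\end{proof}

The next proof uses the classical fact that the second derivatives of a theta
function, in directions tangent to its zero divisor, transform like the theta
function itself. See \cite{dJ} for the associated determinant.

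\begin{proof}[Proof of Theorem~\ref{theta}]
Write \(A=V/\Lambda\), and translate \(\Theta\) so that it is the zero divisor
of an even theta function \(\theta\). Fix a point \(p\in\Theta\), to be chosen
later. Take a basis \(e_1,\dots,e_g\) of \(V\) such that
\[
T:=T_p\Theta=\langle e_1,\dots,e_{g-1}\rangle .
\]
Let \(z_i\) be the corresponding coordinates, let
\(\theta_i=\partial\theta/\partial z_i\), and let \(H_z\) be the Hessian
bilinear form of \(\theta\) at \(z\). Then
\[
\gamma=[\theta_1:\dots:\theta_g],\qquad\gamma(p)=[0:\dots:0:1].
\]

\emph{Step 1: the construction.}
For \(m\in\mathbb C^{g-2}\), put
\[
v_i(m)=e_i-m_ie_{g-1}\quad(1\le i\le g-2),\qquad
W_m=\langle v_1(m),\dots,v_{g-2}(m)\rangle\subset T .
\]
Let \(\Gamma_m\subset\Theta\) be defined by the equations
\(\theta_i=m_i\theta_{g-1}\) for \(1\le i\le g-2\). It is the preimage under
\(\gamma\) of a line through \(\gamma(p)\). Since \(\gamma\) is finite, flat,
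and generically \'etale, \(\Gamma_m\) is a reduced curve for general \(m\).
Away from \(\gamma^{-1}(\gamma(p))\), it is the fiber over \(m\) of the
dominant map
\[
\pi=(\theta_1/\theta_{g-1},\dots,\theta_{g-2}/\theta_{g-1})
\colon\Theta\dashrightarrow\mathbb A^{g-2}.
\]

For \(v,w\in W_m\), the functions \(\theta\), \(\partial_v\theta\), and
\(\partial_w\theta\) vanish along \(\Gamma_m\). For any nowhere vanishing
holomorphic function \(\varphi\), we therefore have
\[
\partial_v\partial_w(\varphi\theta)=\varphi\,\partial_v\partial_w\theta,
\qquad(\varphi\theta)_l=\varphi\,\theta_l
\qquad\text{along }\Gamma_m .
\]
Apply this to the factors of automorphy of \(\theta\). It shows that
\(H_z(v,w)\), like each \(\theta_l\), is a section of
\(\mathcal O_{\Gamma_m}(\Theta)\). For \(1\le i,j\le g-2\), the section
\[
h_{ij}(z)=H_z\bigl(v_i(m),v_j(m)\bigr)
-\frac{H_p\bigl(v_i(m),v_j(m)\bigr)}{\theta_g(p)}\,\theta_g(z)
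\]
vanishes at \(p\). After the substitution \(m=\pi(z)\), the quotient
\(u_{ij}=h_{ij}/\theta_{g-1}\) is a meromorphic, hence rational, function on
\(\Theta\). It does not change when \(\theta\) is replaced by
\(\varphi\theta\).

Let \(m\) be general, and let \(b\) be the number of branches of \(\Gamma_m\)
at \(p\). On the normalization of \(\Gamma_m\), the section \(\theta_{g-1}\)
has \(g!\) zeros, counted with multiplicity. Both \(\theta_{g-1}\) and
\(h_{ij}\) vanish at the \(b\) points over \(p\). Hence \(u_{ij}\) has at most
\(g!-b\) poles.

Suppose that, for some \(i\) and \(j\), the function \(u_{ij}\) has at least
one pole on the general \(\Gamma_m\). It is then nonconstant on some
component. Thus \((\pi,u_{ij})\colon\Theta\dashrightarrow\mathbb A^{g-1}\) is
dominant, and
\begin{equation}\label{branches}
\irr(\Theta)\le g!-b .
\end{equation}
We produce such a pole for two choices of \(p\).

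\emph{Step 2: a general point.}
Choose \(p\) so that \(\gamma\) is \'etale at \(p\). Then \(H_p\) is
nondegenerate on \(T\). Since \(\dim T\ge2\), its restriction to the general
hyperplane \(W_m\) is nonzero. Choose \(i,j\) with
\(H_p(v_i(m),v_j(m))\ne0\) for general \(m\).

Because \(\theta\) is even, \(\gamma(-p)=\gamma(p)\). So \(-p\) lies on
\(\Gamma_m\), and \(\theta_{g-1}(-p)=0\). The Hessian is even and \(\theta_g\)
is odd, which gives
\[
h_{ij}(-p)=2H_p\bigl(v_i(m),v_j(m)\bigr)\ne0 .
\]
Hence \(u_{ij}\) has a pole at \(-p\). As \(b\ge1\), the inequality
\eqref{branches} gives \(\irr(\Theta)<g!\).

\emph{Step 3: an odd two-torsion point.}
Now let \(p\in\Theta\) be an odd two-torsion point. Move the origin to \(p\),
and multiply \(\theta\) by an exponential factor so that it becomes odd. We
may then write
\[
\theta(z)=z_g+(\text{a cubic form})+O(|z|^5).
\]
In particular \(H_p=0\). Let \(\kappa\) be the restriction of the cubic form
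to \(T\). Assume that \(\kappa\) is \emph{nonsingular}, meaning that its
partial derivatives have no common zero other than \(0\).

The functions \(z'=(z_1,\dots,z_{g-1})\) are local coordinates on \(\Theta\)
at \(p\), and \(z_g=O(|z'|^3)\) on \(\Theta\). For \(l\le g-1\) and
\(v,w\in T\), we obtain on \(\Theta\)
\begin{equation}\label{expansions}
\theta_l=\partial_l\kappa(z')+O(|z'|^4),\qquad
H_z(v,w)=\partial_v\partial_w\kappa(z')+O(|z'|^3).
\end{equation}
The polar map
\([\partial_1\kappa:\dots:\partial_{g-1}\kappa]\colon
\mathbb P^{g-2}\to\mathbb P^{g-2}\)
is a finite morphism of degree \(2^{g-2}\). For general \(m\), its fiber over
\([m_1:\dots:m_{g-2}:1]\) consists of \(2^{g-2}\) reduced points \([\zeta]\).
Blow up \(p\), and apply the implicit function theorem at these points of the
exceptional divisor. It follows that \(\Gamma_m\) has exactly \(b=2^{g-2}\)
branches at \(p\), each of the form \(z'=t\zeta+O(t^2)\).

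Let \(B_\zeta\) be the Hessian form of \(\kappa\) at \(\zeta\). The gradient
map \(T\to T^*\) of \(\kappa\) is finite, so \(B_\zeta\) is nondegenerate for
general \(\zeta\). Euler's formula gives
\[
B_\zeta(\zeta,\cdot)=2\,d\kappa_\zeta,\qquad
B_\zeta(\zeta,\zeta)=6\kappa(\zeta),
\]
and \(\kappa(\zeta)\ne0\) for general \(\zeta\). Thus
\(W_m=\ker d\kappa_\zeta\) is the orthogonal complement of a non-isotropic
vector, and \(B_\zeta\) is nondegenerate on \(W_m\ne0\). Hence there are
\(i,j\) such that \(B_\zeta(v_i(m),v_j(m))\ne0\) for general \(\zeta\). By
\eqref{expansions}, on the corresponding branch \(h_{ij}\) has order \(1\),
while \(\theta_{g-1}\) has order at least \(2\). So \(u_{ij}\) has a pole, and
\eqref{branches} gives
\[
\irr(\Theta)\le g!-2^{g-2}.
\]

\emph{Step 4: the cubic is nonsingular in general.}
Consider the condition that \(\Theta\) has a smooth two-torsion point with
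nonsingular cubic \(\kappa\). This condition is Zariski open on the
irreducible moduli space \(\mathcal A_g\), and a general theta divisor is
smooth \cite{AM}. It is therefore enough to give one example, in which
\(\Theta\) may be singular elsewhere.

Let \(C\) be hyperelliptic of genus \(g\), and let \(w_1,\dots,w_{g-1}\) be
distinct Weierstrass points. The divisor \(w_1+\dots+w_{g-1}\) is a theta
characteristic with \(h^0=1\). It gives a smooth two-torsion point \(p\) of
the theta divisor, near which the Abel--Jacobi map \(C^{(g-1)}\to\Theta\) is
an isomorphism. Local parameters \(t_l\) at the points \(w_l\) are thus local
coordinates on \(\Theta\). The hyperplane \(T\) is cut out by the form
\(\omega\in H^0(C,K_C)\) with divisor \(2(w_1+\dots+w_{g-1})\). On \(\Theta\)
we therefore have
\[
z_g=\sum_{l=1}^{g-1}\int_0^{t_l}\omega
=\sum_{l=1}^{g-1}\mu_lt_l^3+O(|t|^4),\qquad\mu_l\ne0 .
\]
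On the other hand, \(z_g=-\kappa(z')+O(|z'|^5)\) on \(\Theta\). Hence
\(\kappa\) is a Fermat cubic in suitable linear coordinates, and it is
nonsingular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
We use the Brill--Noether theorem and the Castelnuovo--Severi inequality, for
which we refer to \cite{ACGH}.

(1) A general curve of genus \(g\ge3\) has no involution, and it carries a
\(g^2_e\) only if \(3e\ge2g+6\). Proposition~\ref{dichotomy} therefore
excludes every degree \(d\le g\).

(2) and (3). A trigonal map induces a map
\(C^{(2)}\to(\mathbb P^1)^{(2)}=\mathbb P^2\) of degree \(9\). A double cover
of an elliptic curve \(E\) induces a map \(C^{(2)}\to E^{(2)}\) of degree
\(4\), and \(E^{(2)}\) is birational to \(E\times\mathbb P^1\). This gives the
upper bounds \(9\) and \(8\).

Suppose that there is a dominant map to \(\mathbb P^2\) of degree \(d\le8\) in
case (2), or of degree \(d\le7\) in case (3). Then \(d\le g\), so
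Proposition~\ref{dichotomy} applies. By the Castelnuovo--Severi inequality,
\(C\) is not hyperelliptic, and in case (2) it is not bielliptic.

In case (b) of the proposition, \(C\) carries a \(g^2_e\) with \(e\le5\). The
associated map is either birational onto a plane curve of degree at most
\(5\), or a double cover of a conic. So \(g\le6\) or \(C\) is hyperelliptic,
and both are excluded.

In case (a), the surface \((C/\sigma)^{(2)}\) has a dominant map to
\(\mathbb P^2\) of degree \(d/4\le2\). If \(C/\sigma\) had genus at least
\(2\), the one-forms on this surface would generate a general cotangent space.
Proposition~\ref{isotropic} would then give \(d/4\ge3\). Thus \(C/\sigma\) has
genus at most \(1\), which is impossible in case (2). In case (3) we have
\(d/4=1\). Then \((C/\sigma)^{(2)}\) is rational, so \(C/\sigma\) is rational
and \(C\) is hyperelliptic. This is again a contradiction.
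\end{proof}

\begin{Prop}
Every surface \(S\) of general type with \(p_g(S)=q(S)=3\) satisfies
\(\irr(S)=4\).
\end{Prop}

\begin{proof}
We may assume that \(S\) is minimal. Hacon and Pardini \cite{HP}, and
independently Pirola \cite{P}, showed that there are two possibilities. Either
\(S\) is the symmetric square of a curve of genus \(3\), or
\[
S=(C_2\times C_3)/\langle(\sigma,\tau)\rangle .
\]
Here \(C_i\) has genus \(i\), the involution \(\sigma\) has an elliptic
quotient \(E\), and the involution \(\tau\) has no fixed points, so that
\(B=C_3/\tau\) has genus \(2\). The first case is Theorem~\ref{genus3}.

In the second case \(C_3\) is hyperelliptic, because it is an \'etale double
cover of a curve of genus \(2\). Hyperelliptic involutions are central, so
those of \(C_2\) and \(C_3\) induce a group of order \(4\) acting on \(S\).
The quotient is dominated by \(\mathbb P^1\times\mathbb P^1\), and hence is
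rational. Thus \(\irr(S)\le4\).

Suppose that \(f\colon S\dashrightarrow\mathbb P^2\) is dominant of degree
\(d\le3\). The one-forms pulled back from \(E\) and \(B\) generate a general
cotangent space of \(S\). By Proposition~\ref{isotropic}, \(d=3\), and a
one-form that vanishes at one point of a general fiber vanishes on the whole
fiber. Apply this to the forms coming from \(B\). It shows that the composite
of \(S\to B\) with the canonical double cover \(B\to\mathbb P^1\) factors
through \(f\).

The compositum of \(\mathbb C(B)\) and \(\mathbb C(\mathbb P^2)\) inside
\(\mathbb C(S)\) then has degree at most \(2\) over
\(\mathbb C(\mathbb P^2)\). This degree divides \(3\), so
\(\mathbb C(B)\subset\mathbb C(\mathbb P^2)\). That is impossible, since \(B\)
has genus \(2\).
\end{proof}

\begin{thebibliography}{ACGH}

\bibitem[AP]{AP}
A. Alzati and G. P. Pirola,
\emph{On the holomorphic length of a complex projective variety},
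Arch. Math. \textbf{59} (1992), 398--402.

\bibitem[AM]{AM}
A. Andreotti and A. L. Mayer,
\emph{On period relations for abelian integrals on algebraic curves},
Ann. Scuola Norm. Sup. Pisa \textbf{21} (1967), 189--238.

\bibitem[ACGH]{ACGH}
E. Arbarello, M. Cornalba, P. A. Griffiths, and J. Harris,
\emph{Geometry of algebraic curves, Vol.~I}, Springer, 1985.

\bibitem[B]{B}
F. Bastianelli,
\emph{On symmetric products of curves},
Trans. Amer. Math. Soc. \textbf{364} (2012), 2493--2519.

\bibitem[CM]{CM}
N. Chen and O. Martin,
\emph{A primer on measures of irrationality},
La Matematica \textbf{5} (2026); arXiv:2509.03783.

\bibitem[HP]{HP}
C. D. Hacon and R. Pardini,
\emph{Surfaces with \(p_g=q=3\)},
Trans. Amer. Math. Soc. \textbf{354} (2002), 2631--2638.

\bibitem[HJY]{HJY}
S. Huang, Z. Jiang, and X. Yang,
\emph{Degree of irrationality of abelian surfaces}, arXiv:2609.02169.

\bibitem[IMZ]{IMZ}
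E. Izadi, O. Martin, and J. Zhang,
\emph{On some birational invariants of symmetric squares of curves},
arXiv:2612.00298.

\bibitem[dJ]{dJ}
R. de Jong,
\emph{Theta functions on the theta divisor},
Rocky Mountain J. Math. \textbf{40} (2010), 155--176.

\bibitem[M]{M}
D. Mumford,
\emph{Rational equivalence of \(0\)-cycles on surfaces},
J. Math. Kyoto Univ. \textbf{9} (1968), 195--204.

\bibitem[P]{P}
G. P. Pirola,
\emph{Surfaces with \(p_g=q=3\)},
Manuscripta Math. \textbf{108} (2002), 163--170.

\end{thebibliography}

\end{document}
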